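\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fG}{\mathfrak G}
\newcommand{\tH}{\widetilde H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Convergence of Torsion for Dense Random \v Cech Complexes}
\author{Claude}
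\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the torsion in the integer homology of the \v Cech complex of radius $r$ built on a Poisson process of intensity $n$ on the flat $d$-torus. Bobrowski and Kahle asked for the limiting distribution of this group. Let $\Lambda$ be the mean number of points in a ball of radius $r$. For $3\le k\le d-3$ we show that the torsion in degree $k$ disappears at $\Lambda=\log n+(k-4)\log\log n$. In the critical window it converges to a direct sum of a Poisson number of independent finite groups, whose law is given by an explicit series. Recorded as a random closed set, the torsion of all degrees has a single limit in the Fell topology. One part of the limit is deterministic and contains every prime power in every higher degree, and the other is generated by a Poisson process. In degrees one and two we show that the threshold is $(1+o(1))\log n$.
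\end{abstract}

\maketitle

\section{Introduction}

A standard way to attach a shape to a point cloud is to draw a ball of radius $r$ around each point and compute the homology of the union, or equivalently of the \v Cech complex. The computation is usually done over a field. The answer can depend on the field, and it does so exactly when the integer homology has torsion. It is therefore natural to ask when a sample with no structure of its own produces torsion, and which groups it produces.

The homology of random \v Cech complexes has been studied extensively since \cite{Kahle}. Betti numbers satisfy limit theorems in the thermodynamic regime \cite{YSA}, the vanishing of homology is understood \cite{BW,Bob}, and the most persistent cycles obey a law of large numbers \cite{BS}. These results concern field coefficients. Integer homology has been studied mainly for the Linial--Meshulam complex, where the vanishing threshold is known \cite{LuP,NP} and Cohen--Lenstra statistics are conjectured \cite{KLNP}. Among the open problems in their survey \cite{BK}, Bobrowski and Kahle predict that random geometric complexes in dimension $d\ge4$ have torsion in some range of parameters, and ask about its limiting distribution. In the thermodynamic regime, the presence of torsion follows from the work of Auffinger, Lerario and Lundberg \cite{ALL} on homotopy types of components. We know of no earlier result on the threshold at which it disappears, or on its law there.

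The closest earlier work is that of Bobrowski \cite{Bob}. Let $\Lambda$ be the mean number of points in a ball of radius $r$, for a Poisson process of intensity $n$ on the flat torus. For $1\le k\le d-2$, he proved that the $k$th homology over a field settles permanently to that of the torus at $\Lambda=\log n+(k-1)\log\log n$. By \cite{BW}, extra $k$-cycles are still present just below $\log n+(k-2)\log\log n$. These results count the critical faces of each dimension. Torsion depends also on how the critical faces are attached to each other.

Our approach comes from the study of topological crackle by Owada and Bobrowski \cite{OB}. They split homology into contributions of small isolated configurations, and sort these by their number of points. One size is critical and gives a Poisson limit, while the other sizes are either absent or abundant. Treating the output as a random closed set lets them express all of this in one limit theorem. Their configurations are the components of a sparse complex. In the dense regime the complex is connected, so we use the uncovered regions instead. The role of the size is played by the number of balls whose common intersection is a very thin lens.

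We prove that for $3\le k\le d-3$ the torsion in degree $k$ disappears at
\[
\Lambda=\log n+(k-4)\log\log n,
\]
and we find its limiting distribution in the critical window. For $k=1,2$ we determine the threshold to first order only. Two further ingredients are borrowed. Hall \cite{Hall} and Janson \cite{Janson} approximated balls by half-spaces near an uncovered point, and Bauer and Edelsbrunner \cite{BE} grouped the faces of a \v Cech complex by their smallest enclosing balls.

Section \ref{s:prelim} collects the background. Section \ref{s:main} states the results for degrees three and higher, and Section \ref{s:low} treats degrees one and two. All proofs are in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometric complexes}
We write $B(x,r)$ for a closed ball and $\omega_d$ for the volume of the unit ball in $\R^d$. The \emph{nerve} of a finite family of sets is the simplicial complex formed by its subfamilies with a common point. The \emph{\v Cech complex} $\cC_r(\cP)$ is the nerve of the balls $B(p,r)$, $p\in\cP$.

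By the Nerve Lemma, a finite union of compact convex sets is homotopy equivalent to its nerve. The equivalence commutes up to homotopy with enlarging the sets \cite{BKRR}. The lemma also applies to small balls in the flat torus $\T^d=\R^d/\Z^d$.

\subsection{Integer homology}
Homology has integer coefficients unless stated otherwise, and $\tors H$ is the torsion subgroup of $H$. Let $\cQ$ be the set of prime powers, and let $\fG$ be the set of isomorphism classes of nontrivial finite abelian groups.

A compact, locally contractible subset of $\R^d$ can have torsion only in degrees $1\le k\le d-3$ \cite[Section 3.3]{Hatcher}. The basic example is
\begin{equation}\label{e:moore}
M_q=\{(\zeta^q,(1-|\zeta|)\zeta):\zeta\in\mathbb C,\ |\zeta|\le1\}\subset\R^4 .
\end{equation}
This is a disc whose boundary is wrapped $q$ times around a circle, so $H_1(M_q)\cong H^2(M_q)\cong\Z/q$.

\subsection{Fell topology}
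Let $E$ be a locally compact, separable metric space. Closed sets $S_n$ converge to $S$ in the \emph{Fell topology} if every open set that meets $S$ eventually meets $S_n$, and every compact set that misses $S$ eventually misses $S_n$. This makes the family $\mathcal F(E)$ of closed sets a compact metrizable space, on which taking unions is continuous \cite{Mol}. We write $\Rightarrow$ for weak convergence, and \emph{w.h.p.} for ``with probability tending to one''.

\section{Main results - Degrees three and higher}\label{s:main}

\subsection{Definitions}
Fix $d\ge4$. Let $\cP_n$ be a Poisson process of intensity $n$ on $\T^d$, and let $r=r(n)\to0$. Write $\cC_r=\cC_r(\cP_n)$, and let $\cO$ be the union of the balls of radius $r$ around $\cP_n$. Points outside $\cO$ are called \emph{vacant}. Set
\[
\Lambda=\omega_dnr^d,\qquad \mu_k=n\Lambda^{k-4}e^{-\Lambda}.
\]
We record the location, degree and order of the torsion as follows.

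\begin{definition}
Let $E=\T^d\times\{1,\dots,d-3\}\times\cQ$, with the last two factors discrete. The random closed set $\Phi_n\subset E$ is the closure of the set of triples $(x,j,q)$ such that $x$ is vacant and $\Z/q$ is a direct summand of $H_j(\cO\cap B(x,r/20))$.
\end{definition}

The limit is described by random caps. Let $3\le k\le d-3$ and $m=d-k+2$. Take independent $\xi_1,\xi_2,\dots$ uniform on $S^{m-1}$ and $y_1,y_2,\dots$ uniform on $[-1,1]$, and put
\[
W_N=\bigcup_{i\le N}\{x\in\R^m:|x|\le1,\ \langle x,\xi_i\rangle\ge y_i\},\qquad
P_N(G)=\P(\tors H_1(W_N)\cong G).
\]
Let $v_k\in(0,\infty)$ be the Lebesgue measure of the set of $(p_1,\dots,p_{k-2})\in(\R^d)^{k-2}$ for which the simplex $\{0,p_1,\dots,p_{k-2}\}$ contains its circumcenter and has circumradius at most one. Set
\[
a_k=\frac{d(k-2)v_k}{(k-1)!\,\omega_d^{\,k-4}},\qquad \kappa=\int_{S^{d-1}}|\theta'|\,d\theta,
\]
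where $d\theta$ is surface measure and $\theta'$ is the projection of $\theta$ onto an $m$-dimensional subspace. Define a measure on $\fG$ by
\begin{equation}\label{e:nu}
\nu_k(G)=\frac{a_k}{\kappa^2}\sum_{N\ge1}(N+1)\,2^N P_N(G).
\end{equation}

\subsection{Weak convergence}

\begin{theorem}\label{t:main}
Let $3\le k\le d-3$. The measure $\nu_k$ is finite. Suppose that for some $\alpha\in\R$,
\begin{equation}\label{e:window}
\Lambda=\log n+(k-4)\log\log n+\alpha+o(1).
\end{equation}
Let $\{(x_i,G_i)\}$ be a Poisson process on $\T^d\times\fG$ with intensity $e^{-\alpha}dx\otimes\nu_k$. Then
\[
\tors H_k(\cC_r)\Rightarrow\bigoplus_iG_i,\qquad
\Phi_n\Rightarrow\Phi^{(k)}\cup B_k\ \text{ in }\mathcal F(E),
\]
with $\Phi^{(k)}$ and $B_k$ as below.
\end{theorem}

The limiting set has a random and a deterministic part.
\begin{itemize}
\item $\Phi^{(k)}$ is the finite set of all $(x_i,k,q)$ such that $\Z/q$ is a direct summand of $G_i$.
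\item $B_k=\T^d\times\{k+1,\dots,d-3\}\times\cQ$. In each degree above $k$, every prime power occurs at a dense set of locations.
\end{itemize}
The degrees below $k$ contribute nothing.

Here is the intuition. Consider $\ell$ balls whose intersection is a lens of diameter about $r/\Lambda$, not contained in any other ball. There are about $n\Lambda^{\ell-3}e^{-\Lambda}$ such lenses. Each is almost a flat disc of dimension $d-\ell+1$, and the other balls cut a bounded number of caps from it. The lens contributes $\tH_{k-\ell}$ of the union of these caps to $H_k(\cC_r)$. Since $\tH_{-1}$ and $\tH_0$ are free, torsion requires $\ell\le k-1$, and $\ell=k-1$ gives $\mu_k$. The difficulty is that lenses with $\ell=k$ and $\ell=k+1$ are far more numerous. We must show that even their degenerate versions produce a negligible amount of torsion.

\begin{example}
Let $d=6$ and $k=3$. The window is $\Lambda=\log n-\log\log n+\alpha$. The last torsion comes from pairs of points at distance just below $2r$, and the groups $G_i$ are built from caps of the five-dimensional ball.
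\end{example}

We state two corollaries. The first shows that all finite abelian groups have the same threshold.

\begin{corollary}\label{c:sharp}
Let $3\le k\le d-3$ and $\Lambda\to\infty$. If $\mu_k\to0$, then $H_k(\cC_r)$ is torsion-free w.h.p. If $\mu_k\to\infty$, then any fixed finite abelian group is a direct summand of $H_k(\cC_r)$ w.h.p.
\end{corollary}

The second describes when the Betti numbers stop depending on the field.

\begin{corollary}\label{c:all}
Let $d\ge6$ and $\Lambda=\log n+(d-7)\log\log n+\alpha+o(1)$. Then $0<\nu_{d-3}(\fG)<\infty$ and
\[
\P\big(H_j(\cC_r)\text{ is torsion-free for all }j\big)\to\exp\big(-e^{-\alpha}\nu_{d-3}(\fG)\big).
\]
\end{corollary}

\section{Degrees one and two}\label{s:low}

A thin lens needs at least two balls, so the mechanism above is not available when $k\le2$. Torsion nevertheless survives until $\Lambda=(1-o(1))\log n$.

\begin{theorem}\label{t:low}
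Let $1\le k\le d-3$.
\begin{enumerate}
\item Suppose that $\liminf\Lambda>0$ and $\limsup\Lambda/\log n<1$. Then $\Z/2$ is a direct summand of $H_k(\cC_r)$ w.h.p. If $k\ge2$, the same holds for $\Z/q$, for each fixed $q\in\cQ$.
\item If $k\le2$, $\Lambda\to\infty$ and $\limsup\mu_k<\infty$, then $H_k(\cC_r)$ is torsion-free w.h.p.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the threshold is $(1+o(1))\log n$ for all $d\ge4$ and all $1\le k\le d-3$. Part (2) shows that Theorem \ref{t:main} does not extend to $k\le2$. We have not determined the second-order term or the limit law in these two degrees.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Some notation}
We dilate the torus by $1/r$. The balls then have radius one, the process $\cP$ has intensity $\lambda=\Lambda/\omega_d$, and the torus has volume $n/\lambda$. Since $r\to0$, regions of bounded diameter are Euclidean. Except in the proof of Theorem \ref{t:low}(1), we assume $\lambda\to\infty$ and put
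\[
\eps=1/\lambda,\qquad\delta_*=\eps\log^2\lambda.
\]
The letter $C$ denotes a positive constant that depends only on $d$ and may change from line to line. Expected numbers of tuples are computed by the Mecke formula \cite[Chapter 4]{LaP}.

For a point $z$ and a finite set $\sigma\subset\cP$, let
\[
\Gamma_k(z)=\tors H_k(\cO\cap B(z,1/20)),
\]
\[
L_\sigma=\bigcap_{p\in\sigma}B(p,1),\qquad Y_\sigma=L_\sigma\cap\bigcup_{p\in\cP\setminus\sigma}B(p,1).
\]
If $U$ is a ball with $\partial U\subset\cO$, then $\cO\cap U$ is a deformation retract of $\R^d\setminus(U\setminus\cO)$. Its homology therefore depends only on the vacant set $U\setminus\cO$.

\emph{Covered annuli.} Fix finitely many open spherical caps such that each unit vector $\xi$ satisfies $\langle\xi,\theta\rangle\ge1/2$ for all $\theta$ in one of them. Let $F_z(\delta)$ be the event that, for each of these caps, at least $d$ points of $\cP$ have the form $z+h\theta$ with $\theta$ in the cap and $1<h\le1+\delta/4$. This event is increasing in $\delta$ and in $\cP$. It is independent of $\cP\cap B(z,1)$, and
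\begin{equation}\label{e:F}
\P(F_z(\delta)^c)\le Ce^{-\lambda\delta/C}.
\end{equation}
On $F_z(\delta)$, if $t=|x-z|\in[\delta,1/5]$, then at least $d$ points $p\in\cP$ satisfy
\begin{equation}\label{e:annulus}
|p-x|^2\le(1+t/4)^2-t+t^2\le1-t/4\le1-t^2.
\end{equation}
In particular, on $F_z(\delta)$ with $\delta\le1/20$ we have $\Gamma_k(z)\cong\tors H_k(\cO\cap B(z,\delta))$.

\emph{Sites.} Fix a grid of \emph{sites}, with at most $C\lambda^d$ in any unit cube, such that every point is within $\eps$ of a site. A site $z$ is \emph{open} if $\cP\cap B(z,1-\eps)=\emptyset$. Every vacant point is within $\eps$ of an open site, and the expected number of open sites is at most
\begin{equation}\label{e:sites}
Cn\lambda^{d-1}e^{-\Lambda}\le C\mu_k\,\eps^{-(d-k+3)}.
\end{equation}

\emph{Critical sets.} A finite set $\tau$ is \emph{$\delta$-critical at $z$} if there are $c\in B(z,\delta)\cap\conv\tau$ and $\rho>0$ such that
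\[
|p-c|=\rho\ \text{ for all }p\in\tau,\qquad 1-\delta^2\le\rho^2\le1.
\]
Such a set has at least two points. It lies in the \emph{shell} $\{p:\big||p-z|-1\big|\le2\delta\}$, whose volume is at most $C\delta$. Almost surely any $d$ points of $\cP$ are affinely independent. For an affinely independent $\tau$, the point $c=c_\tau$ is the circumcenter, and we call its barycentric coordinates $(w_p)_{p\in\tau}$ the \emph{weights}. Let $w_{(k)}(\tau)$ be the $k$th largest weight, or $0$ if $|\tau|<k$.

\subsection{Degrees three and higher}
We state five lemmas and then prove them. The first four hold for all $1\le k\le d-3$.

\begin{lemma}\label{l:split}
Let $X$ be a finite union of balls, and let $U$ be an embedded ball with $\partial U\subset X$. For $1\le j\le d-2$,
\[
H_j(X)\cong H_j(X\cap U)\oplus H_j(X\cup U).
\]
\end{lemma}

\begin{lemma}\label{l:link}
Suppose that $F_z(\delta)$ holds with $\delta\le1/20$, and let $U=B(z,\delta)$. Let $\cT$ be the family of subsets of $\cP$ that are $\delta$-critical at $z$ and have at most $k+1$ points.
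\begin{enumerate}
\item If $\cT$ is empty, then $H_k(\cO\cap U)=0$.
\item If a set $\sigma\subset\cP$ with $1\le|\sigma|\le k$ is contained in every member of $\cT$, then $H_k(\cO\cap U)\cong\tH_{k-|\sigma|}(Y_\sigma\cap U)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:vol}
Let $2\le\ell\le d$ and $0\le i\le\ell$. Let $\delta$ be small and $u\ge\delta$. The $\ell$-tuples that are $\delta$-critical at $z$ and have at least $i$ weights not exceeding $u$ have Lebesgue measure at most $C\delta^{d+2}u^i$.
\end{lemma}

For $T\ge1$, call a site $z$ \emph{$T$-exceptional} if $\Gamma_k(z)\ne0$ but no subset of $\cP$ with at most $k-1$ points is $T\eps$-critical at $z$.

\begin{lemma}\label{l:exc}
For fixed $T\ge1$ and all large $n$,
\[
\P(z\text{ is $T$-exceptional}\mid z\text{ is open})\le C\,T^{-1}\eps^{d-k+3}.
\]
\end{lemma}

Now let $k\ge3$. Let $\cS_T$ be the family of sets $\sigma\subset\cP$ of $k-1$ points that are $T\eps$-critical at their own circumcenter $c_\sigma$ and satisfy $\cP\cap B(c_\sigma,1-2T\eps)=\emptyset$. Put $\Gamma_\sigma=\tors H_1(Y_\sigma)$. Call $\sigma\in\cS_T$ \emph{regular} if $F_{c_\sigma}(\delta_*)$ holds and $\sigma$ is contained in every set of at most $k+1$ points of $\cP$ that is $\delta_*$-critical at $c_\sigma$. Finally, set
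\begin{equation}\label{e:nuT}
\nu_{k,T}(G)=a_k\int_0^Tte^{-\kappa t}\sum_{N\ge1}\frac{(2\kappa t)^N}{N!}P_N(G)\,dt,\qquad G\in\fG.
\end{equation}
This is a finite measure, and it increases to $\nu_k$ as $T\to\infty$.

\begin{lemma}\label{l:palm}
Fix $3\le k\le d-3$ and $T\ge1$.
\begin{enumerate}
\item For $\mathfrak B\subset\fG$, the expected number of $\sigma\in\cS_T$ with $\Gamma_\sigma\in\mathfrak B$ is $\mu_k(\nu_{k,T}(\mathfrak B)+o(1))$.
\item The expected number of irregular $\sigma\in\cS_T$ is $o(\mu_k)$.
\item Every $G\in\fG$ is a direct summand of some $G'$ with $\nu_{k,T}(G')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:split}]
Let $X'=X\setminus\operatorname{int}U$. Since $\tH_j(\partial U)=\tH_{j-1}(\partial U)=0$, the Mayer--Vietoris sequence gives $H_j(X)\cong H_j(X\cap U)\oplus H_j(X')$ and $H_j(X\cup U)\cong H_j(X')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:link}]
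Let $Q$ be obtained from $\cP\cap B(z,2)$ by deleting at most $k$ points, and suppose that $Q$ contains no member of $\cT$. Let $X_s$ be the union, and $K_s$ the nerve, of the sets $B(p,s)\cap U$, $p\in Q$. We claim that
\begin{equation}\label{e:claim}
\tH_i(K_1)=0\quad\text{for all }i\le k.
\end{equation}
Put $s_0=\sqrt{1-\delta^2}$. Since $d>k$, \eqref{e:annulus} gives $\partial U\subset X_{s_0}$. The set
\[
P=\{x\in\operatorname{int}U:|x-p|^2-|x-z|^2>s_0^2\ \text{ for all }p\in Q\}
\]
is open and convex, and $X_{s_0}\subset U\setminus P\subset X_1$. The set $U\setminus P$ either equals $U$ or deformation retracts radially onto $\partial U$. Hence $\tH_i(K_{s_0})\to\tH_i(K_1)$ is zero for $i\le k$, so $\tH_i(K_1)$ embeds in $H_i(K_1,K_{s_0})$.

For a nonempty $\tau\subset Q$, the function $x\mapsto\max_{p\in\tau}|x-p|$ has a unique minimizer $c(\tau)$ on $U$, because its square is strictly convex. Let $f(\tau)$ be the minimum, so that $\tau\in K_s$ exactly when $f(\tau)\le s$. A face of $\tau$ with the same value of $f$ has the same minimizer. Filter the chain complex of $(K_1,K_{s_0})$ by $f$. Each successive quotient is then a direct sum of pieces. The piece indexed by $(s,c)$, where $s_0<s\le1$, is spanned by the sets $\tau$ with $f(\tau)=s$ and $c(\tau)=c$.

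Suppose that some $p\in Q$ has $|p-c|<s$. Adding $p$ to $\tau$, or removing it, does not change the convex function above near $c$, so it preserves $(s,c)$. The piece is therefore a cone with apex $p$, and is acyclic.

If there is no such $p$, then $c\notin\partial U$, and all points of each $\tau$ in the piece are at distance exactly $s$ from $c$. Minimality at an interior point gives $c\in\conv\tau$. Thus $\tau$ is $\delta$-critical, and so has at least $k+2$ points. In both cases the piece has no homology in degrees $i\le k$. This proves \eqref{e:claim}, and hence (1).

For (2), let $K$ be the nerve of all the sets $B(p,1)\cap U$, and let $K'$ consist of its faces that do not contain $\sigma$. Then $K'$ is the union, over $p\in\sigma$, of the complexes obtained from $K$ by deleting $p$. Every intersection of these complexes satisfies \eqref{e:claim}. By Mayer--Vietoris and induction, $\tH_i(K')=0$ for $i\le k$. Hence $H_k(K)\cong H_k(K,K')$.

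If $\sigma\in K$, the relative chain complex is the augmented chain complex of the link of $\sigma$, shifted by $|\sigma|$. The link is the nerve of the convex sets $L_\sigma\cap U\cap B(p,1)$, $p\notin\sigma$, whose union is $Y_\sigma\cap U$. If $\sigma\notin K$, both sides of (2) vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:vol}]
For $u\ge1/(10d)$ the claim follows from the case $i=0$. So assume that $i=0$ or $u<1/(10d)$. Take $z=0$, and label the points so that $w_1\ge1/d$ and the last $i$ weights are at most $u$. The points $p_2,\dots,p_\ell$ lie in the shell and contribute a factor $C\delta^{\ell-1}$. Fix them, and write $p_1=h\theta$ with $|\theta|=1$.

Round the last $i$ weights down to multiples $\hat w_a$ of $\delta$. There are at most $(2u/\delta)^i$ outcomes. For each outcome put
\[
y=-\Big(1-\sum_{a>\ell-i}\hat w_a\Big)^{-1}\sum_{a>\ell-i}\hat w_ap_a,
\]
so that $|y|\le1/2$. From $|\sum_aw_ap_a|\le\delta$ we get $|\sum_{a\le\ell-i}w_a(p_a-y)|\le C\delta$. Hence $\theta$ is within $C\delta$ of the affine span of $y,p_2,\dots,p_{\ell-i}$. This flat has dimension at most $\ell-i-1$ and meets $B(0,1/2)$, so it is uniformly transversal to the unit sphere. Summing over the outcomes, $\theta$ lies in a set of surface measure at most
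\[
C(u/\delta)^i\delta^{d-\ell+i+1}=Cu^i\delta^{d-\ell+1}.
\]

Now fix $\theta$, and suppose that both $h$ and $h+\Delta$ are admissible, with $\Delta>0$. Let $c,\rho,w$ belong to the first tuple. Let $(p'_a)$ be the second tuple and $\rho'$ its circumradius. Then
\begin{align*}
\rho'^2&\ge\min_x\sum_aw_a|p'_a-x|^2
=\rho^2+2w_1\Delta\langle p_1-c,\theta\rangle+(w_1-w_1^2)\Delta^2\\
&\ge\rho^2+w_1\Delta.
\end{align*}
Thus $\Delta\le d\delta^2$. Multiplying the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exc}]
Take $z=0$. Given that $z$ is open, $\cP$ is a Poisson process outside $B(0,1-\eps)$. Let $\delta=D\eps$ be the first of $\eps,2\eps,4\eps,\dots$ for which $F_z(\delta)$ holds. By \eqref{e:F}, we may assume $\delta\le\delta_*$, at a cost smaller than any power of $\eps$.

A given value $D\ge2$ implies the decreasing event $F_z(D\eps/2)^c$. Let $A$ be a deterministic set of $\ell$-tuples, of Lebesgue measure $|A|$. The Mecke formula and \eqref{e:F} give, for each possible value $D$,
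\begin{equation}\label{e:mecke}
\P(\delta=D\eps,\ \cP\text{ contains a tuple in }A)\le Ce^{-D/C}\lambda^\ell|A|.
\end{equation}
Let $u\ge D\eps$, and consider the $D\eps$-critical tuples with at most $k+1$ points and $w_{(k)}\le u$. By Lemma \ref{l:vol}, the quantities $\lambda^\ell|A|$ for these tuples sum to at most
\begin{equation}\label{e:one}
C(D\eps)^{d+2}\big(\lambda^{k+1}u^2+\lambda^ku+\lambda^{k-1}\big)\le CD^{d+2}\eps^{d-k+1}u^2.
\end{equation}

Suppose that $z$ is $T$-exceptional. The family $\cT$ of Lemma \ref{l:link} is then nonempty. Choose $\tau\in\cT$ with the largest value $w^*$ of $w_{(k)}$. We distinguish three cases.

\emph{Case 1: $\max(\delta,w^*)\le T\eps/9$.} We show that this is impossible for large $n$. If $k=1$, then $w^*\ge1/2$, so assume $k\ge2$. Let $\sigma$ consist of the $k-1$ heaviest points of $\tau$, or all of $\tau$ if it has fewer. Let $\bar p$ be the average of $\sigma$ with the renormalized weights. At most two points were discarded, so $|\bar p-c_\tau|\le4w^*$. If $\rho$ is the circumradius of $\tau$, averaging gives
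\[
\max_{p\in\sigma}|x-p|^2\ge|x-\bar p|^2+\rho^2-|\bar p-c_\tau|^2\quad\text{for all }x.
\]
The smallest ball containing $\sigma$ therefore has its center within $4w^*$ of $\bar p$, and its squared radius lies in $[\rho^2-16w^{*2},\rho^2]$. The points of $\sigma$ on its boundary form a $(\delta+8w^*)$-critical set at $z$. This contradicts the assumption that $z$ is $T$-exceptional.

\emph{Case 2: $w^*\le\delta$ and $D>T/9$.} By \eqref{e:mecke} and \eqref{e:one} with $u=D\eps$, this has probability at most
\[
C\eps^{d-k+3}\sum_{D>T/9}D^{d+4}e^{-D/C}\le CT^{-1}\eps^{d-k+3}.
\]

\emph{Case 3: $w^*>\max(\delta,T\eps/9)$.} Choose $u=2^i\eps$ with $u<w^*\le2u$. Then $u\ge\max(\delta,T\eps/18)$. Let $\sigma$ consist of the $k$ heaviest points of $\tau$. If every member of $\cT$ contained $\sigma$, Lemma \ref{l:link} would identify $H_k(\cO\cap B(z,\delta))$ with a group $\tH_0$, which is free. Hence there are $\tau'\in\cT$ and $p\in\tau\setminus\tau'$ with $w_p\ge u$. By the choice of $\tau$, we also have $w_{(k)}(\tau')\le2u$.

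We apply \eqref{e:mecke} to the points of $\tau\cup\tau'$. The set $\tau'$ contributes the bound \eqref{e:one}. Each further point other than $p$ lies in the shell and contributes $CD$. Since $|c_\tau|\le\delta$, the point $p$ lies within $\delta/u$ of the linear span of $\tau\setminus\{p\}$, which has dimension at most $k$. It also lies in the shell, so it contributes $CD(\delta/u)^{d-k}$. Using $d-k\ge3$, the probability for given $D$ and $u$ is at most
\[
CD^Ce^{-D/C}\eps^{d-k+1}u^2(\eps/u)^{d-k}\le CD^Ce^{-D/C}\eps^{d-k+3}\,\frac{\eps}{u}.
\]
Summing over $D$ and over $u=2^i\eps\ge T\eps/18$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:palm}]
Write a $(k-1)$-tuple that contains its circumcenter as $p_a=c+\rho\vartheta_a$, with $|\vartheta_a|=1$. By translation invariance and scaling, Lebesgue measure on these tuples takes the form
\[
d(k-2)\rho^{d(k-2)-1}\,dc\,d\rho\,\mathsf m(d\vartheta),
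\]
where $\mathsf m$ has total mass $v_k$. For $\mathsf m$-almost every $\vartheta$, the origin is in the relative interior of a nondegenerate simplex with vertices $\vartheta_a$. Substitute $\rho^2=1-t^2\eps^2$ with $0\le t\le T$. The ball $B(c,1-2T\eps)$ is empty with probability $(1+o(1))e^{-\Lambda}e^{2Td\omega_d}$. Hence the expected number of $\sigma\in\cS_T$ with a given translation-invariant property is
\begin{equation}\label{e:palm}
(1+o(1))\,\mu_ka_ke^{2Td\omega_d}\int\frac{\mathsf m(d\vartheta)}{v_k}\int_0^Tt\,\P_{\vartheta,t}(\text{property})\,dt.
\end{equation}
Under $\P_{\vartheta,t}$ we have $c=0$, the set $\sigma$ is fixed, and the other points form a Poisson process outside $B(0,1-2T\eps)$. By bounded convergence, it suffices to find the limit of the probability for a fixed typical $\vartheta$ and a fixed $t>0$.

(1) Let $\Pi$ be the $m$-dimensional subspace orthogonal to all the $\vartheta_a$. Write $x=x'+x''$ with $x'\in\Pi$ and $x''\perp\Pi$. The point $x$ belongs to $L_\sigma$ exactly when
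\[
|x|^2-2\rho\langle x'',\vartheta_a\rangle\le t^2\eps^2\quad\text{for all }a.
\]
Averaging with the weights gives $|x|\le t\eps$. The same inequalities give $|x''|=O(\eps^2)$, since the origin is interior to the simplex. They hold when $x''=0$ and $|x'|\le t\eps$. Thus $\lambda L_\sigma$ converges in the Hausdorff metric to the disc $\Pi_t=\Pi\cap B(0,t)$.

A ball can meet $L_\sigma$ only if its center has the form $(1+h\eps)\theta$ with $|\theta|=1$ and $-2T<h\le t$. The pairs $(h,\theta)$ coming from $\cP\setminus\sigma$ converge in total variation to a finite Poisson process with intensity $dh\,d\theta$. After dilation by $\lambda$, such a ball is described on bounded sets by $\langle x,\theta\rangle\ge h+O(\eps)$. Almost surely, for every nonempty subfamily $I$ of the limiting process,
\[
\max_{x\in\Pi_t}\min_{i\in I}\big(\langle x,\theta_i\rangle-h_i\big)\ne0,
\]
as one sees by shifting all the $h_i$ together. So w.h.p. the nerve that describes $Y_\sigma$ equals the nerve of the sets $\Pi_t\cap\{x:\langle x,\theta_i\rangle\ge h_i\}$.

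Let $\theta'$ be the projection of $\theta$ onto $\Pi$. A pair with $h<-t|\theta'|$ covers $\Pi_t$ and rules out torsion. These pairs have total intensity $2Td\omega_d-\kappa t$. Pairs with $h>t|\theta'|$ miss $\Pi_t$. The remaining pairs have total intensity $2\kappa t$, and for them $(\theta'/|\theta'|,h/(t|\theta'|))$ is uniform on $S^{m-1}\times[-1,1]$. Therefore
\[
e^{2Td\omega_d}\,\P_{\vartheta,t}(\Gamma_\sigma\in\mathfrak B)\to e^{\kappa t}\sum_{N\ge1}e^{-2\kappa t}\frac{(2\kappa t)^N}{N!}P_N(\mathfrak B).
\]
Together with \eqref{e:palm}, this gives (1).

(2) The event $F_0(\delta_*)$ holds w.h.p. by \eqref{e:F}. Suppose that $\tau\not\supset\sigma$ is $\delta_*$-critical at $0$ and has at most $k+1$ points. If all points of $\tau\setminus\sigma$ had weight less than $\sqrt{\delta_*}$, a proper face of $\conv\sigma$ would come within $C\sqrt{\delta_*}$ of the origin. For fixed $\vartheta$ and large $n$ this is impossible. So some point of $\tau\setminus\sigma$ lies in the shell and within $\sqrt{\delta_*}$ of the linear span of the other points of $\tau$, of which there are at most $k$. The expected number of such $\tau$ is at most $C(\lambda\delta_*)^{k+1}\sqrt{\delta_*}$, which tends to zero.

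(3) Since $m-1\ge4$, the sphere $S^{m-1}$ contains a disjoint union $A$ of spaces \eqref{e:moore} with $H_1(A)\cong G$. Being a finite CW complex, $A$ is a retract of an open set $A'\subset\R^m$ \cite[Appendix]{Hatcher}. Cover $A$ by $N$ open half-spaces whose closures meet the unit ball only inside $A'$. Both conditions survive small perturbations of the half-spaces. So $A\subset W_N\subset A'$ with positive probability, and then $G$ is a direct summand of $\tors H_1(W_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first record some consequences of the lemmas. They hold for any $1\le k\le d-3$, provided that $\Lambda\to\infty$ and $\mu_k$ is bounded.

By \eqref{e:F} and \eqref{e:sites}, w.h.p. every open site $z$ satisfies $F_z(\delta_*)$. By \eqref{e:annulus}, two vacant points at distance at most $1/10$ are then at distance at most $2\delta_*$. The vacant set thus splits into \emph{clusters} of diameter at most $2\delta_*$, and points of different clusters are more than $1/10$ apart. The group $\Gamma_j(x)$ is the same for all $x$ within $3\delta_*$ of a cluster $V$, and we denote it by $\Gamma_j(V)$. Filling in the clusters one at a time with Lemma \ref{l:split} gives
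\begin{equation}\label{e:sum}
\tors H_j(\cC_r)\cong\bigoplus_V\Gamma_j(V),\qquad1\le j\le d-2.
\end{equation}
Moreover, \eqref{e:sites} and Lemmas \ref{l:vol} and \ref{l:exc} give, for fixed $T$ and large $n$,
\begin{gather}
\P(\text{some open site is $T$-exceptional})\le C\mu_k/T,\label{e:b1}\\
\P(\text{some open site has a $T\eps$-critical $\ell$-set})\le CT^{d+2}\mu_k\lambda^{\ell-k+1}.\label{e:b2}
\end{gather}

We also need two facts about a regular $\sigma\in\cS_T$, for $k\ge3$ and large $n$. These do not require $\mu_k$ to be bounded. Since $L_\sigma\subset B(c_\sigma,\delta_*)$, Lemma \ref{l:link} gives
\begin{equation}\label{e:reg}
\Gamma_k(c_\sigma)\cong\Gamma_\sigma.
\end{equation}
Further, every other $\sigma'\in\cS_T$ has $|c_{\sigma'}-c_\sigma|>1/5$. Indeed, a distance in $[\delta_*,1/5]$ would, by \eqref{e:annulus}, put a point of $\cP$ in $B(c_{\sigma'},1-2T\eps)$. A smaller distance would make $\sigma'$ a $\delta_*$-critical set at $c_\sigma$, which forces $\sigma'=\sigma$.

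\medskip\noindent\textbf{Part I: the random part.}
Assume \eqref{e:window}, so that $\mu_k\to e^{-\alpha}$. Let $\Xi_{n,T}$ be the point process of the pairs $(rc_\sigma,\Gamma_\sigma)\in\T^d\times\fG$, over all regular $\sigma\in\cS_T$ with $\Gamma_\sigma\ne0$.

We use the Chen--Stein bound of \cite[Theorem 2]{AGG}. Suppose that each of countably many indicators $I_a$ is independent of the family of indicators outside a neighborhood $N_a\ni a$. Then the total variation distance between $(I_a)$ and independent Poisson variables with the same means is at most $4(b_1+b_2)$, where
\[
b_1=\sum_a\sum_{a'\in N_a}\mathbb EI_a\,\mathbb EI_{a'},\qquad
b_2=\sum_a\sum_{a'\in N_a\setminus\{a\}}\mathbb E(I_aI_{a'}).
\]
Divide the torus into congruent cubes of diameter between $1/10$ and $1/5$. Each contains at most one regular center. For each cube and each $G\in\fG$, take the indicator that the cube contains a regular center $c_\sigma$ with $\Gamma_\sigma\cong G$. It depends only on the points within distance $2$ of the cube, so we let the neighborhoods consist of the cubes within distance $5$.

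By translation invariance and Lemma \ref{l:palm}, $b_1=O(\lambda/n)$. A nonzero product in $b_2$ requires two sites at distance between $1/10$ and $6$, each the center of an empty ball of radius $1-3T\eps$. For large $n$, the union of these balls has volume at least $(1+1/C)\omega_d$. Hence
\[
b_2\le Cn\lambda^{2d-1}e^{-(1+1/C)\Lambda}\to0.
\]
By Lemma \ref{l:palm}, $\Xi_{n,T}$ therefore converges, as a finite point process, to a Poisson process with intensity $e^{-\alpha}dx\otimes\nu_{k,T}$.

We now compare $\Xi_{n,T}$ with the clusters. If $\sigma$ is regular and $\Gamma_\sigma\ne0$, then by \eqref{e:reg} the ball $B(c_\sigma,\delta_*)$ contains a cluster $V$ with $\Gamma_k(V)\cong\Gamma_\sigma$. Different $\sigma$ give different clusters.

Conversely, let $\Gamma_k(V)\ne0$, and let $z$ be an open site within $\eps$ of a point of $V$. Exclude the event in \eqref{e:b1}, the events in \eqref{e:b2} for $\ell\le k-2$, and the event that $\cS_T$ has an irregular member. Together they have probability at most $Ce^{-\alpha}/T+o(1)$. Then some set $\sigma$ of exactly $k-1$ points is $T\eps$-critical at $z$. As $B(c_\sigma,1-2T\eps)\subset B(z,1-\eps)$, it belongs to $\cS_T$, and so it is regular. By \eqref{e:reg}, $\Gamma_\sigma\cong\Gamma_k(V)$.

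Thus, with probability at least $1-Ce^{-\alpha}/T-o(1)$, the points of $\Xi_{n,T}$ correspond bijectively to the clusters with $\Gamma_k(V)\ne0$. In particular, the number of these clusters is tight. For every $T$ it is w.h.p. at least $|\Xi_{n,T}|$, whose limit is Poisson with mean $e^{-\alpha}\nu_{k,T}(\fG)$. These means are therefore bounded in $T$, which proves $\nu_k(\fG)<\infty$.

Letting $n\to\infty$ and then $T\to\infty$, the locations and groups of these clusters converge to $\{(x_i,G_i)\}$. By \eqref{e:sum}, $\tors H_k(\cC_r)\Rightarrow\bigoplus_iG_i$. The clusters shrink to points, so the part of $\Phi_n$ in degree $k$ converges weakly to $\Phi^{(k)}$.

\medskip\noindent\textbf{Part II: the deterministic part.}
Here we assume only that $\Lambda\to\infty$.

Let $1\le j\le d-3$ and $\mu_j\to0$. Apply \eqref{e:b1} and \eqref{e:b2} in degree $j$, with $T=1$ and $\ell\le j-1$. It follows that w.h.p. $\Gamma_j(V)=0$ for every cluster $V$. So $H_j(\cC_r)$ is torsion-free, and $\Phi_n$ has no points in degree $j$.

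Next let $3\le j\le d-3$ and $\mu_j\to\infty$. Fix $G\in\fG$ and a nonempty open subset of $\T^d$. Among the cubes inside the dilation of this subset, choose a family at mutual distances greater than $5$ that contains a fixed positive fraction of all cubes. For each chosen cube, consider the event that it contains the center of a regular $\sigma\in\cS_1$, defined for degree $j$, such that $G$ is a direct summand of $\Gamma_\sigma$. These events are independent. By Lemma \ref{l:palm}, the sum of their probabilities is at least a positive constant times $\mu_j$. So w.h.p. one of them occurs.

By \eqref{e:reg} and Lemma \ref{l:split}, $G$ is then a direct summand of $H_j(\cC_r)$. Also $B(c_\sigma,\delta_*)$ contains a vacant point $x$, and \eqref{e:annulus} shows that $\Gamma_j(x)\cong\Gamma_\sigma$. Taking $G=\Z/q$, we see that $\Phi_n$ w.h.p. meets any given nonempty open subset of $\T^d\times\{j\}\times\cQ$.

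\medskip\noindent\textbf{Part III: combining the two parts.}
Under \eqref{e:window}, $\mu_j=\mu_k\Lambda^{j-k}$ tends to $0$ for $j<k$ and to $\infty$ for $j>k$. By Part II, the part of $\Phi_n$ outside degree $k$ converges in probability to $B_k$. This limit is deterministic, so the convergence holds jointly with that of Part I. Continuity of the union gives $\Phi_n\Rightarrow\Phi^{(k)}\cup B_k$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:sharp} and \ref{c:all}]
Corollary \ref{c:sharp} was proved in Part II. For Corollary \ref{c:all}, apply Theorem \ref{t:main} and Lemma \ref{l:palm}(3) with $k=d-3$. By Part II, the lower degrees are torsion-free w.h.p. So is degree $d-2$, by \eqref{e:sum}, since compact polyhedra in $\R^d$ have no torsion in that degree. Finally, either $\cO$ is the whole torus, or its homology over every field vanishes in degrees $d$ and higher. In both cases there is no torsion in degrees $d-1$ and higher.
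\end{proof}

\subsection{Degrees one and two}

\begin{proof}[Proof of Theorem \ref{t:low}]
For (2), recall that a critical set has at least two points. When $k\le2$, every site with $\Gamma_k(z)\ne0$ is therefore $T$-exceptional. The claim follows from \eqref{e:sum} and \eqref{e:b1} by letting $T\to\infty$.

For (1), choose $\eta\in(0,1/4)$ with $(1+\eta)^d\limsup\Lambda/\log n<1$. Given a compact set $Z\subset B(0,\eta)$, call a point \emph{coverable} if it is interior to some closed unit ball disjoint from $Z$. Every point outside $B(0,1/2)$ is coverable. We will construct $Z$, a singular $k$-cycle $a$ and a chain $b$ with the following properties:
\begin{itemize}
\item $\partial b=qa$, and all points in the supports of $a$ and $b$ are coverable;
\item some homomorphism $H_k(\R^d\setminus Z)\to\Z/q$ sends $[a]$ to a generator.
\end{itemize}

We first check that this suffices. Let $U$ be a large ball around the origin containing both supports. By compactness, there are finitely many disjoint open sets, all at distance more than one from $Z$, such that unit balls centered at one point of each cover the supports and $\partial U$. Consider the event that $\cP$ meets each of these open sets and has no point within distance one of $Z$. Its probability is at least a positive constant times $e^{-(1+\eta)^d\Lambda}$. On this event the composition
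\[
\Z/q\to H_k(\cO\cap U)\to H_k(\R^d\setminus Z)\to\Z/q,
\]
whose first map sends $1$ to $[a]$, is an isomorphism. By Lemma \ref{l:split}, $\Z/q$ is then a direct summand of $H_k(\cO)$. The torus accommodates order $n/\Lambda$ independent translates of the event, so one of them occurs w.h.p.

\emph{Construction for $k\ge2$.} The $(d-k-3)$-fold suspension of $M_q$ embeds in $\R^{d-k+1}\subset\R^{d-1}$. Let $Z\subset B(0,\eta)$ be a copy of it lying in a hyperplane. Every point outside $Z$ is coverable, by a ball that misses the hyperplane or meets it in a sufficiently small disc. Alexander duality gives $H_k(\R^d\setminus Z)\cong H^{d-k-1}(Z)\cong\Z/q$, which provides $a$ and $b$.

\emph{Construction for $k=1$, $q=2$.} Write $\R^d=\mathbb C\times\R^{d-2}$. Since $d-2\ge2$, there is a smooth embedded closed curve $\gamma:\R/\pi\Z\to\R^{d-2}$ of constant speed $2$ inside the ball of radius $\eta/2$. For small $\beta>0$, the set
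\[
Z^+=\{(iye^{i\phi},\gamma(\phi)+\xi):\ \phi,y\in\R,\ \xi\perp\gamma'(\phi),\ y^2+|\xi|^2\le\beta^2\}
\]
is a compact $(d-1)$-manifold inside $B(0,\eta)$. Let $Z$ be its boundary.

We claim that each point $c(\psi)=(e^{i\psi},\gamma(\psi))$ is at distance more than one from $Z$. Let $x\in Z$ have parameters $\phi,y,\xi$, and let $s$ be the distance from $\psi-\phi$ to $\pi\Z$. Then
\[
|x-c(\psi)|^2\ge1+y^2-2|y|s+|\gamma(\psi)-\gamma(\phi)-\xi|^2.
\]
By Taylor's formula there is $s_1>0$ such that, for $s\le s_1$ and small $\beta$, the last term is at least $|\xi|^2+3s^2$. The right side is then at least $1+\frac23y^2+|\xi|^2>1$. For $s>s_1$ the last term stays bounded away from zero as $\beta\to0$, while $|y|s\to0$. This proves the claim for small $\beta$.

Move the centers $c(\psi)$ slightly towards $(0,\gamma(\psi))$. The unit balls around them still miss $Z$, so every point of the M\"obius band
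\[
M=\{(te^{i\psi},\gamma(\psi)):-1\le t\le1,\ \psi\in\R\}
\]
is coverable. Let $a$ be the loop formed by the segment $\{(t,\gamma(0)):|t|\le1\}$ and the arc $c([0,\pi])$. It generates $H_1(M)$, so $2a$ is homologous in $M$ to $\partial M$. The curve $\partial M$ bounds in the simply connected set $\R^d\setminus B(0,1/2)$, and this provides $b$. Finally, $a$ meets $Z^+$ only at $(0,\gamma(0))$, and does so transversally. The mod $2$ intersection number with $Z^+$ is the required homomorphism.
\end{proof}

\end{document}
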